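\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Nielsen coincidence theory in the stable range: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20; Secondary 55S35, 57R90}

\begin{document}

\begin{abstract}
How few path components can the coincidence set of two maps $f_1,f_2:M^m\to N^n$ have after a homotopy? Koschorke showed that for $m<2n-2$ the answer is his normal bordism Nielsen number. We give a short proof of this theorem which needs neither a Whitney trick nor stable homotopy theory. The required homotopy is written down on a small part of $M\times I$. A single application of ordinary obstruction theory, in which all groups vanish by excision, supplies the rest.
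\end{abstract}

\maketitle

\section{Introduction and statement of the result}

We fix smooth connected manifolds $M$ and $N$ without boundary, of dimensions $m,n\ge1$, with $M$ compact. A pair of continuous maps from $M$ to $N$ is regarded as one map $f=(f_1,f_2):M\to N\times N$. Its coincidence set is $C(f)=f^{-1}(\Delta)$, where $\Delta$ is the diagonal.

\begin{definition}
$MCC(f)$ is the least number of path components of $C(f')$, taken over all $f'$ homotopic to $f$. The pair $f$ is \emph{loose} if $MCC(f)=0$.
\end{definition}

\begin{question}
Can $MCC(f)$ be read off from the coincidences of a single generic map in the homotopy class?
\end{question}

Koschorke \cite{K1} approaches this question through the space
\[
E(f)=\{(x,\theta)\in M\times N^I \mid \theta(0)=f_1(x),\ \theta(1)=f_2(x)\},\qquad I=[0,1].
\]
Constant paths give a map $\widetilde g:C(f)\to E(f)$. For a path component $A$ of $E(f)$, the set $C_A=\widetilde g^{-1}(A)$ is the corresponding \emph{Nielsen class}. If $f$ is smooth and transverse to $\Delta$, then $C=C(f)$ is a closed $(m-n)$-manifold. The derivative $df$ identifies its normal bundle with $f_1^*TN|C$ and so gives an isomorphism
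\[
\overline g:\ TC\oplus f_1^*TN|C\ \cong\ TM|C .
\]
These data define a normal bordism class
\[
\widetilde\omega(f)=[C,\widetilde g,\overline g]\ \in\ \Omega_{m-n}(E(f);\widetilde\varphi)=\bigoplus_A\Omega_{m-n}(A;\widetilde\varphi|A),
\]
where $\widetilde\varphi$ is the pullback of $f_1^*TN-TM$.

\begin{definition}
We call $A$ and $C_A$ \emph{essential} if the $A$-summand of $\widetilde\omega(f)$ is nonzero. The \emph{Nielsen number} $N(f)$ counts the essential classes. For continuous $f$ it is the Nielsen number of any homotopic transverse map (cf.\ \ref{lower}).
\end{definition}

We prove the main theorem of \cite{K1}, which is Theorem 1.10 there. (The separate results of that paper on circles and spheres are not treated here.)

\begin{theorem}[Koschorke]\label{main}
If $m<2n-2$, then $MCC(f)=N(f)$ for every $f=(f_1,f_2):M\to N\times N$. In particular, $f$ is loose exactly when $N(f)=0$.
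\end{theorem}

The original proof has two parts. Inessential classes are removed by the fibered version of the generalized Whitney trick of Hatcher and Quinn \cite[4.2]{HQ}. A second construction \cite[4.7, 4.8]{K1} makes the remaining classes connected. Klein and Williams \cite{KW}, noting that many key proofs in \cite{HQ} are only sketched, gave another proof that the bordism obstruction to removing all intersections is complete. It uses the Blakers--Massey theorem, Poincar\'e duality for parametrized spectra and a stable model for complements; see also Crabb's survey \cite{C}.

None of these results is used below. We place a nulbordism $W$ of the inessential classes in $M\times I$, and arcs linking up each essential class in $M\times\{1\}$. On a tube around $W$ and on the arcs, the homotopy is defined by hand. The obstructions to extending it without further coincidences lie in the cohomology of $W$ and of the arcs, in degrees $\ge n-1$. They vanish because
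\begin{equation}\label{dim}
\dim W=m-n+1\ \le\ n-2 ,
\end{equation}
and this inequality is just the hypothesis of the theorem.

\begin{remark}[Sources]
The closest earlier argument known to us is due to Franek and Kr\v c\'al \cite{FK}. They realize framed cobordisms of zero sets of maps into $\R^n$ by extending from a tube, and they show that the obstruction groups vanish by the same excision computation as in \eqref{exc}. What we add is that this argument works for an arbitrary target, with the paths in $E(f)$ providing a preliminary extension and with it the local coefficients, and that the same extension also connects the essential classes. Obstruction theory for the pair $(N\times N,N\times N-\Delta)$ is classical; see e.g.\ \cite{FH}. Embedding a bordism and destabilizing its normal data is the customary first step in this subject (cf.\ \cite{HQ}). Joining coincidences along arcs is an old device of Nielsen theory, also used in \cite[4.7]{K1}.
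\end{remark}

\begin{convention}
We write $C(F)$ and $E(F)$ for maps $F$ from any space to $N\times N$. The normal bundle of $\Delta$ is identified with $TN$ once and for all. Accordingly we identify an open tubular neighbourhood $U$ of $\Delta$ with the total space of $TN$, so that $\Delta$ is the zero section and points of $U$ can be multiplied by scalars. For a homotopy $F$ we put $F^t=F(-,t)$. Transversality, general position, tubular neighbourhoods and triangulations of smooth manifolds are used freely.
\end{convention}

\section{The space $E(f)$ and the lower bound}

The projection $E(f)\to M$ is a fibration, being a pullback of $N^I\to N\times N$. Any map $w\mapsto(g(w),\theta_w)$ into $E(f)$ yields a homotopy
\begin{equation}\label{taut}
(w,u)\ \longmapsto\ \bigl(f_1g(w),\ \theta_w(u)\bigr),\qquad u\in I,
\end{equation}
from the map $(f_1g,f_1g)$ into $\Delta$ to the map $fg$. It is stationary wherever $\theta_w$ is constant.

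Two nearby coincidence points are joined by a short path whose images under $f_1$ and $f_2$ lie in one ball. These images are homotopic rel end points, so the two points lie in the same Nielsen class. Hence Nielsen classes are open and closed in the coincidence set; in particular they are compact and finite in number. The same holds for maps defined on $M\times I$.

\begin{proposition}\label{lower}
In all dimensions, homotopic transverse maps have the same Nielsen number, and $N(f)\le MCC(f)$.
\end{proposition}

\begin{proof}
For a homotopy $F:M\times I\to N\times N$, each inclusion $E(F^t)\subset E(F)$ is a homotopy equivalence, and $\widetilde\varphi$ extends over $E(F)$. So we may identify path components and bordism groups for all $t$. Suppose that $F^a$, $F^b$ and $F|M\times[a,b]$ are smooth and transverse to $\Delta$. Then the part of $C(F)$ in $M\times[a,b]$ is a normal bordism showing that $\widetilde\omega(F^a)=\widetilde\omega(F^b)$. This proves the first claim.

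Given a continuous $f$, choose $F$ with $F^0=f$ which is smooth and transverse to $\Delta$ on $M\times(0,1]$. By Sard's theorem $F^t$ is transverse for a sequence of values $t\to0$. The same $N(f)$ components $A$ are essential for all these $t$. For each such $A$ the compact Nielsen class of $F$ meets all these levels $M\times\{t\}$, and hence also $M\times\{0\}$. So $f$ has at least $N(f)$ nonempty Nielsen classes, and $C(f)$ has at least $N(f)$ path components. This applies to every map in the homotopy class.
\end{proof}

\section{Extensions without new coincidences}

We use the basic theorem of obstruction theory in the following form \cite[Ch.\ VI, \S5]{W}. \emph{Given a fibration with simply connected fibres $Z_x$ over a finite complex $X$, a section over a subcomplex $X_0$ extends over $X$ if $H^k(X,X_0;\{\pi_{k-1}Z_x\})=0$ for all $k\ge 3$.}

\begin{lemma}\label{ext}
Let $n\ge3$, and let $(Y,B)$ be a finite simplicial pair with $H^k(Y,B;L)=0$ for all $k\ge n$ and all local coefficient systems $L$ on $Y$. Suppose that $\Phi:Y\to N\times N$ has no coincidences on the frontier of $B$. Then there is a map $F:Y\to N\times N$ with $F|B=\Phi|B$ and $C(F)\subset B$.
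\end{lemma}

\begin{proof}
Consider the fibration over $Y$ whose fibre $Z_y$ consists of the paths in $N\times N$ which start at $\Phi(y)$ and end outside $\Delta$. Since $\Delta$ has codimension $n$, the pair $(N\times N,N\times N-\Delta)$ is $(n-1)$-connected by general position. So $Z_y$ is $(n-2)$-connected, and in particular simply connected. The groups $\pi_{k-1}Z_y$ therefore form a local system $L_k$ on all of $Y$.

Let $X$ be the closure of $Y-B$. Constant paths give a section over the frontier $X\cap B$. By excision, the obstructions to extending it over $X$ lie in
\[
H^k(X,X\cap B;L_k)\ \cong\ H^k(Y,B;L_k).
\]
These groups vanish for $k<n$ because $L_k=0$, and for $k\ge n$ by assumption. The end points of an extended section define $F$ on $X$; on $B$ put $F=\Phi$.
\end{proof}

\section{The stable range $m<2n-2$}

In this section we prove Theorem \ref{main}. By \ref{lower} we may take $f$ smooth and transverse to $\Delta$, and it suffices to find a homotopic map whose coincidence set has $N(f)$ path components. If $m<n$, then $C(f)$ is empty and we are done. So let $n\le m\le 2n-3$, which forces $n\ge3$. Write
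\[
C(f)=C'\sqcup C'',
\]
where $C'$ is the union of the essential classes. We identify $M$ with $M\times\{0\}$ and denote by $p:M\times I\to M$ the projection.

\subsection*{Step 1: the inessential classes}
By definition, the classes in $C''$ are nulbordant. Thus there are a compact $(m-n+1)$-manifold $W$ with $\partial W=C''$, a map $w\mapsto(g(w),\theta_w)$ from $W$ to $E(f)$, and a stable isomorphism
\begin{equation}\label{stable}
TW\oplus g^*f_1^*TN\ \cong\ g^*TM\oplus\R ,
\end{equation}
which restrict on a collar of $W$ to the product data given by $\widetilde g$ and $\overline g$.

Take $g$ smooth, and extend the collar coordinate to a smooth function $h:W\to[0,1)$ which takes larger values off the collar. By \eqref{dim} we have $2\dim W<m+1$. So a small perturbation of $(g,h)$, fixed on a smaller collar, is an embedding which misses $C'\times I$. The paths $\theta_w$ and the isomorphism \eqref{stable} follow this perturbation by homotopy lifting. We may therefore assume that
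\[
W\subset(M-C')\times[0,1),\qquad g=p|W,\qquad W\cap(M\times[0,\varepsilon])=C''\times[0,\varepsilon],
\]
with product data on the collar $C''\times[0,\varepsilon]$.

Let $\nu$ be the normal bundle of $W$ in $M\times I$; it has rank $n$. Compare $TW\oplus\nu=g^*TM\oplus\R$ with \eqref{stable}, and add a bundle complementary to $TW$. This gives an isomorphism $\nu\oplus\R^k\cong g^*f_1^*TN\oplus\R^k$ which equals $df\oplus\id$ over the collar. The pair $(GL_{n+k}(\R),GL_n(\R))$ is $(n-1)$-connected and $\dim W<n$, so we can deform this isomorphism cell by cell, rel the collar, into the stabilization of an isomorphism $\nu\cong g^*f_1^*TN$. We regard the latter as a fibrewise linear and injective map
\[
\beta:\ \nu\longrightarrow TN=U
\]
which covers $f_1g$ and equals $df$ over the collar.

Using a product metric, let $D',D''\subset M$ and $T\subset M\times I$ be the closed tubular neighbourhoods of $C'$, $C''$ and $W$ of a common radius, viewed as normal disc bundles. Take the radius so small that $f(D'\cup D'')\subset U$ and that $T$ misses $D'\times I$ and $M\times\{1\}$. The part of $T$ over the collar is $D''\times[0,\varepsilon]$, and $T\cap M=D''$.

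\subsection*{Step 2: the essential classes}
In each essential class, link the components in a chain by paths $\sigma$ in $M$ which are projections of paths in $E(f)$ between points of $\widetilde g(C')$. By \eqref{taut}, $f\sigma$ is homotopic rel end points to a path in $U$. As $f(D')\subset U$, this property survives any deformation of $\sigma$ which keeps the end points in $D'$.

Push the paths $\sigma$ off $C'$ by general position, and then radially out of $D'$. Since $m\ge3$, we can make them disjoint embedded arcs which meet $D'$ only at their end points, transversally to $\partial D'$. Let $\Gamma$ be the union of these arcs. Then
\begin{equation}\label{P}
P=D'\cup\Gamma\quad\text{has exactly $N(f)$ path components.}
\end{equation}
Moreover $f|\Gamma$ is homotopic rel $\partial\Gamma$ to a map $\gamma:\Gamma\to U$. Since $f(\partial\Gamma)$ misses $\Delta$ and $n\ge2$, we can take $\gamma(\Gamma)\subset U-\Delta$.

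\subsection*{Step 3: a partial homotopy}
Consider the subsets
\[
B_0=M\cup(D'\times I),\qquad B=B_0\cup(\Gamma\times\{1\})\cup T
\]
of $M\times I$; they are subcomplexes of a suitable triangulation. Define $\Phi:B\to N\times N$ by
\[
\Phi=\begin{cases}
fp&\text{on }B_0,\\
\gamma&\text{on }\Gamma\times\{1\},\\
s^{-1}f(sv)&\text{at }(v,t)\in D''\times[0,\varepsilon),\text{ where }s=1-t/\varepsilon,\\
\beta&\text{on the rest of }T.
\end{cases}
\]
The third line is the rescaling familiar from the uniqueness theorem for tubular neighbourhoods. It equals $f(v)$ for $t=0$ and tends uniformly to $df(v)=\beta(v)$ as $t\to\varepsilon$, so $\Phi$ is continuous. Its coincidence set is $(C'\times I)\cup W$, which lies in the interior of $B$ relative to $M\times I$.

We claim that $\Phi$ is homotopic to $fp|B$ rel $B_0$. On $\Gamma\times\{1\}$ this is the defining property of $\gamma$. The tube $T$ strongly deformation retracts onto $D''\cup W$, and on $W$ we have $\Phi=(f_1g,f_1g)$ and $fp=fg$. These two maps are homotopic rel $\partial W$ by \eqref{taut}, which proves the claim. As $fp$ is defined on all of $M\times I$, the homotopy extension property shows that $\Phi$ extends over $M\times I$, possibly with new coincidences.

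\subsection*{Step 4: the complete homotopy}
The inclusion $B_0\subset M\times I$ is a homotopy equivalence, and $(T,D'')\simeq(W,\partial W)$. So for any local system $L$ on $M\times I$, the exact sequence of the triple $(M\times I,B,B_0)$ and excision give
\begin{equation}\label{exc}
\begin{aligned}
H^k(M\times I,B;L)\ &\cong\ H^{k-1}(B,B_0;L)\\
&\cong\ H^{k-1}(\Gamma,\partial\Gamma;L)\oplus H^{k-1}(W,\partial W;L).
\end{aligned}
\end{equation}
Both $\Gamma$ and $W$ have dimension at most $n-2$, so these groups vanish for $k\ge n$. Lemma \ref{ext} now yields a homotopy $F:M\times I\to N\times N$ which agrees with $\Phi$ on $B$ and has no coincidences elsewhere. It leads from $f$ to a map $f'=F^1$ with
\[
C(f')=C'\subset P,\qquad f'(P)\subset U .
\]

Finally, choose a continuous function $\lambda:M\to I$ which vanishes exactly on $P$ and equals $1$ outside a compact subset of the open set $f'^{-1}(U)$. Put $f''=\lambda\cdot f'$ on $f'^{-1}(U)$ and $f''=f'$ elsewhere. Deforming $\lambda$ linearly to $1$ shows that $f''$ is homotopic to $f'$. Its coincidence set is $P$, which by \eqref{P} has $N(f)$ path components. This proves Theorem \ref{main}.\qed

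\begin{remark}
If $m=2n-2$ and $n\ge3$, Steps 1--3 go through unchanged, and the only obstruction group which can be nonzero is $H^{n-1}(W,\partial W;L_n)$. The theorem does fail in this dimension, for example for certain pairs of maps $S^{30}\to\R P^{16}$; see \cite[\S1]{K2}, where our $N(f)$ is denoted by $\widetilde N(f_1,f_2)$.
\end{remark}

\end{document}
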